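\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp positivity criteria beyond the diagonal case]{The Ekeland--Nirenberg Minimizer:\\ Sharp Positivity Criteria Beyond the Diagonal Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,c,d>0$ and $b^2<ac$. We show that the minimizer of
\[
\int_{\Rp^2}\bigl(u_{xy}^2+au_x^2+2bu_xu_y+cu_y^2+du^2\bigr)\dd x\dd y,\qquad u(0,0)=1,
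\]
is positive exactly when
\[
\sqrt d\le\sqrt{ac}-|b|\qquad\text{or}\qquad\sqrt d=\sqrt{ac}+b,
\]
and that otherwise it changes sign infinitely often along an explicit ray. Guo, Huang and Huang treated $b=0$ and left general $b$ open. Throughout the first range we also allow arbitrary terms $uu_x$ and $uu_y$, and we find the exact threshold for their coefficients. Further results classify all two-dimensional forms with nonpositive off-diagonal coefficients and give a sharp threshold for a non-diagonal family in every dimension. The main tool is a maximum principle for functions that vanish at the corner.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Rp=[0,\infty)$, and let $E_2$ be the space of real functions with $u,u_x,u_y,u_{xy}\in L^2(\Rp^2)$. The general two-dimensional Ekeland--Nirenberg functional is
\begin{equation}\label{eq:J}
J(u)=\int_{\Rp^2}\bigl(u_{xy}^2+au_x^2+2bu_xu_y+cu_y^2+du^2+2\alpha uu_x+2\beta uu_y\bigr)\dd x\dd y,
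\end{equation}
where the matrix
\[
Q=\begin{pmatrix}a&b&\alpha\\ b&c&\beta\\ \alpha&\beta&d\end{pmatrix}
\]
is positive definite. It arises in variance reduction for Monte Carlo estimators of conditional expectations \cite{BET}. Ekeland and Nirenberg \cite{EN} showed that the unique minimizer of $J$ subject to $u(0,0)=1$ is smooth on the closed quadrant, and they asked whether it is positive.

Guo, Huang and Huang \cite[Theorem 1.1]{GHH} answered this for diagonal $Q$: positivity holds exactly when $d\le ac$. For $b\ne0$ they obtained two partial results. A sign change at $b=0$ persists for small $|b|$ \cite[Corollary 1.2]{GHH}, and the minimizer is an exponential when $\sqrt d=\sqrt{ac}+b$ and $\alpha=\beta=0$ \cite[Proposition 5.3]{GHH}. They state the threshold for arbitrary $b$ as an open problem and ask for sharp non-diagonal criteria in general \cite[Section 5 and Question 8.2]{GHH}. Our first theorem covers every admissible $b$.

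\begin{theorem}[Classification for an arbitrary cross term]\label{thm:main}
Let $a,c,d>0$, $b^2<ac$ and $\alpha=\beta=0$. For the minimizer $u$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u>0$ on $\Rp^2$;
\item[(ii)] $u\ge0$ on $\Rp^2$;
\item[(iii)] $\sqrt d\le\sqrt{ac}-|b|$ or $\sqrt d=\sqrt{ac}+b$.
\end{enumerate}
If $\sqrt d>\sqrt{ac}+b$, then $u$ takes both signs arbitrarily far out on the ray $\sqrt c\,x=\sqrt a\,y$. If $|\sqrt d-\sqrt{ac}|<|b|$, it does so on each coordinate axis.
\end{theorem}

\begin{remark}
For $b\le0$ the exponential surface of \cite{GHH} is the threshold. For $b>0$ it is an isolated sheet of positive minimizers, with sign change on both sides. The oscillation on the axes has no diagonal counterpart \cite[Proposition 3.5]{GHH}. At $d=ac$, every $b\ne0$ destroys positivity.
\end{remark}

Next we allow $\alpha$ and $\beta$ to be nonzero. In the variables $\sqrt c\,x$ and $\sqrt a\,y$, and up to a positive factor, the coefficients $(a,c,b,d,\alpha,\beta)$ become
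\[
\Bigl(1,\ 1,\ \frac b{\sqrt{ac}},\ \frac d{ac},\ \frac\alpha{a\sqrt c},\ \frac\beta{c\sqrt a}\Bigr).
\]
\emph{From now on $a=c=1$}, so that $|b|<1$. Suppose $d\le(1-|b|)^2$. Define $t\in\R$ and $\rho\ge|t|$ by
\begin{equation}\label{eq:t}
\rho=\sqrt{t^2+(1+b)^2-d},\qquad t(2+\rho)=\alpha-\beta .
\end{equation}
The solution is unique, since $t\mapsto t(2+\rho)$ is an increasing bijection of $\R$. Define $p,q>0$ and $\tau$ by
\begin{equation}\label{eq:tau}
p-q=t,\qquad pq=1+b+\rho,\qquad 2\tau=\alpha+\beta+\rho\,(p+q).
\end{equation}
These quantities depend continuously on the coefficients.

\begin{theorem}[Threshold for a full matrix]\label{thm:full}
Let $Q$ be positive definite with $a=c=1$, and let $u$ be the minimizer.
\begin{enumerate}
\item[(a)] Let $d\le(1-|b|)^2$. If $\tau\ge0$, then $u(x,y)\ge e^{-px-qy}$ on $\Rp^2$. If $\tau<0$, then $u$ changes sign.
\item[(b)] If $d>(1-|b|)^2$ and $b,\alpha,\beta\le0$, then $u$ changes sign.
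\end{enumerate}
In particular, the sign of $u$ is determined for every $Q$ with nonpositive off-diagonal entries.
\end{theorem}

For example, $b=0$ and $d=1$ give $\tau=\max\{\alpha,\beta\}$.

Part of the method works in every dimension. For $I\subset[n]=\{1,\dots,n\}$ and $\bp\in(0,\infty)^n$, put
\[
D_I=\prod_{j\in I}\partial_j,\qquad Z_I=\prod_{j\in I}(\partial_j+p_j),\qquad
J_{\bp}(u)=\sum_{I\subset[n]}\Bigl(\prod_{j\notin I}p_j^2\Bigr)\int_{\Rp^n}(D_Iu)^2 .
\]
Let $E_n$ be the space of functions with all $D_Iu$ in $L^2(\Rp^n)$. Let $M$ be a symmetric matrix with nonnegative entries, indexed by the nonempty proper subsets of $[n]$. For $\mu\in\R$ set
\[
J_{\bp,M,\mu}(u)=J_{\bp}(u)-\sum_{I,I'}M_{II'}\int_{\Rp^n}Z_Iu\,Z_{I'}u+\mu\int_{\Rp^n}u^2 .
\]

\begin{theorem}[A non-diagonal family in $n$ dimensions]\label{thm:nd}
Let $n\ge2$, and suppose that $J_{\bp,M,0}$ and $J_{\bp,M,\mu}$ are coercive on $E_n$. The minimizer of $J_{\bp,M,\mu}$ subject to $u(\mathbf 0)=1$ is positive if $\mu\le0$, and it changes sign if $\mu>0$.
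\end{theorem}

The case $M=0$ is the product-type threshold of \cite[Corollary 1.3]{GHH}. Our theorems do not cover every $Q$, even in dimension two. Section~\ref{sec:open} describes what remains.

\medskip
\textbf{Main idea.}
A non-diagonal form is not diagonalized by the cosine transform used in \cite{GHH}. We compare it instead with a form having $\tau=0$, whose minimizer is $\Phi=e^{-px-qy}$. The difference of the two minimizers vanishes at the corner, and on such functions we prove a maximum principle. On one side of the threshold it gives $u\ge\Phi$. On the other side it would force a nonnegative minimizer to lie below $\Phi$, and we show that this is impossible. When $\alpha=\beta=0$ we also identify the minimizer with the Green function of the whole plane, up to a constant. Its Laplace transforms along the axes and the diagonal are algebraic, and Landau's theorem then detects the oscillation.

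Section 2 contains the general tools. Section 3 proves the maximum principle and positivity. Section 4 completes the proof of Theorem~\ref{thm:full}, and Section 5 that of Theorem~\ref{thm:main}. Section 6 proves Theorem~\ref{thm:nd}.

\section{Preliminaries and three tools}

\subsection{Notation and variational facts}
The space $E_n$ is the Hilbert tensor product of $n$ copies of $H^1(\Rp)$. It embeds in $C_0(\Rp^n)$, and $C_c^\infty(\Rp^n)$ is dense in it; see \cite[Lemma 2.1]{GHH}. Density justifies the integrations by parts below. An integral without a domain is taken over $\Rp^n$. The symmetric bilinear forms of $J,J^0,J_{\bp},\dots$ are denoted by $B,B^0,B_{\bp},\dots$. Put
\[
H=\{v\in E_n:v(\mathbf 0)=0\},\qquad \Phi(\bx)=e^{-\bp\cdot\bx}.
\]
The minimizer of a coercive form is characterized by
\begin{equation}\label{eq:EL}
u(\mathbf 0)=1,\qquad B(u,\varphi)=0\quad(\varphi\in H).
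\end{equation}
The last two terms of \eqref{eq:J} are boundary terms:
\begin{equation}\label{eq:robin}
\int(2\alpha vv_x+2\beta vv_y)=-\alpha\int_0^\infty v(0,y)^2\dd y-\beta\int_0^\infty v(x,0)^2\dd x .
\end{equation}

\subsection{Coordinates on the faces}
For $S\subset[n]$ let $F_S=\{\bx\in\Rp^n:x_j=0\text{ for }j\notin S\}$, with $|S|$-dimensional Lebesgue measure. The point $F_\emptyset$ has mass one.

\begin{lemma}[Face coordinates]\label{lem:faces}
The traces $z_S=(Z_Sv)|_{F_S}$ define an isomorphism from $E_n$ onto $\bigoplus_SL^2(F_S)$, and
\begin{equation}\label{eq:faces}
J_{\bp}(v)=\sum_S\Bigl(\prod_{j\notin S}p_j\Bigr)\int_{F_S}z_S^2,
\qquad
\frac{v(\bx)}{\Phi(\bx)}=\sum_S\int_{F_S\cap[\mathbf 0,\bx]}\frac{z_S}{\Phi},
\end{equation}
where $[\mathbf 0,\bx]=\prod_j[0,x_j]$.
\end{lemma}

\begin{proof}
For $n=1$ and $z=v'+pv$ we have
\[
\int(v'^2+p^2v^2)=\int z^2+pv(0)^2,\qquad e^{px}v(x)=v(0)+\int_0^xe^{ps}z(s)\dd s .
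\]
The second formula produces an element of $H^1(\Rp)$ from any $z\in L^2$ and any $v(0)$. The general case is the tensor product of these statements.
\end{proof}

Let $\cC_{\bp}$ be the cone of all $v\in H$ whose face coordinates are nonnegative. Since $Z_Iv=\Phi D_I(v/\Phi)$, formula \eqref{eq:faces} gives
\begin{equation}\label{eq:Zpos}
Z_Iv\ge0\qquad(v\in\cC_{\bp},\ I\subset[n]).
\end{equation}
In particular $v\ge0$ on this cone. Also $Z_I\Phi=0$ for $I\ne\emptyset$, so
\begin{equation}\label{eq:ground}
B_{\bp,M,0}(\Phi,\varphi)=0\qquad(\varphi\in H).
\end{equation}

\subsection{Continuation of a maximum principle}
Let $\cC\subset H$ be a closed convex cone. We call a bounded, symmetric, coercive form $B$ on $H$ \emph{$\cC$-monotone} if, for $v\in H$,
\[
B(v,\varphi)\ge0\ \text{ for all }\varphi\in\cC\quad\Longrightarrow\quad v\in\cC .
\]
The next lemma is a standard Neumann series argument from the theory of inverse-positive operators. See \cite{Sch} for that theory, and \cite{GrS,GaS} for perturbation arguments of this kind in higher order elliptic problems.

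\begin{lemma}[Continuation]\label{lem:cont}
Let $B_1$ be $\cC$-monotone, and let $B$ be bounded, symmetric and coercive. If $N=B_1-B$ is nonnegative on $\cC\times\cC$, then $B$ is $\cC$-monotone.
\end{lemma}

\begin{proof}
Regard forms as operators $H\to H^*$, and let $\cC^*$ be the dual cone. Then $N\cC\subset\cC^*$. For $0\le s\le1$ the forms $B_1-sN$ are uniformly coercive, so their inverses $G_s$ are uniformly bounded. Hence
\[
G_{s+\eps}=\sum_{j\ge0}(\eps G_sN)^jG_s
\]
for $0\le\eps\le\min\{\eps_0,1-s\}$, with $\eps_0>0$ independent of $s$. The inclusion $G_s\cC^*\subset\cC$ therefore passes from $s=0$ to $s=1$ in finitely many steps.
\end{proof}

\subsection{An oscillation test}
We use Landau's theorem \cite[Chapter II, \S5]{Wid}: if $g$ is locally integrable and eventually nonnegative, and $\int_0^\infty e^{sr}g(r)\dd r$ has a finite abscissa of convergence $s_0$, then $s_0$ is a singular point of this function of $s$.

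\begin{lemma}[Oscillation test]\label{lem:landau}
Let $g$ be real, even, continuous and exponentially decaying on $\R$. Suppose that $\cL g(s)=\int_\R e^{sr}g(r)\dd r$ extends from a neighborhood of $0$ to a real analytic function on $\R$, but not to an entire function. Then $g$ takes both signs on every half-line $[r_0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $g$ is eventually nonnegative. Let $s_0>0$ be the abscissa of convergence of $G(s)=\int_0^\infty e^{sr}g(r)\dd r$. On $(0,s_0)$ we have $G(s)=\cL g(s)-G(-s)$. The right side is analytic at every positive real point, so Landau's theorem gives $s_0=\infty$. Then $G(s)+G(-s)$ is an entire extension of $\cL g$, a contradiction.
\end{proof}

\section{A maximum principle and positivity}

\subsection{Forms with an exponential minimizer}

\begin{lemma}[The product cone]\label{lem:product}
If $J_{\bp,M,0}$ is coercive, then its bilinear form is $\cC_{\bp}$-monotone.
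\end{lemma}

\begin{proof}
Suppose $B_{\bp}(v,\cdot)\ge0$ on $\cC_{\bp}$. Let $\varphi$ have as face coordinates the negative parts of those of $v$. Then $0\le B_{\bp}(v,\varphi)=-J_{\bp}(\varphi)$, so $\varphi=0$. Thus $B_{\bp}$ is $\cC_{\bp}$-monotone. Now apply \eqref{eq:Zpos} and Lemma~\ref{lem:cont}.
\end{proof}

For the rest of this section $n=2$ and $\bp=(p,q)$. We write
\[
X=\partial_x+p,\qquad Y=\partial_y+q,\qquad Z=(\partial_x+p)(\partial_y+q).
\]
The following identity is a version of the classical ground state substitution.

\begin{lemma}[Ground state identity]\label{lem:gs}
Let $p,q>0$, and let $J^0$ be the form \eqref{eq:J} with
\begin{equation}\label{eq:param}
d=p^2+2bpq+q^2-p^2q^2,\qquad \alpha=p+bq-pq^2,\qquad \beta=q+bp-p^2q .
\end{equation}
Then
\begin{equation}\label{eq:gs}
\begin{aligned}
J^0(v)={}&\int\bigl((Zv)^2+(1-q^2)(Xv)^2+2b\,Xv\,Yv+(1-p^2)(Yv)^2\bigr)\\
&+q\int_0^\infty Xv(x,0)^2\dd x+p\int_0^\infty Yv(0,y)^2\dd y+pq\,v(0,0)^2 .
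\end{aligned}
\end{equation}
In particular $B^0(\Phi,\varphi)=0$ for all $\varphi\in H$.
\end{lemma}

\begin{proof}
Expanding the integrands shows that
\[
J^0(v)-J_{\bp}(v)=\int\bigl((1-q^2)(Xv)^2+2b\,Xv\,Yv+(1-p^2)(Yv)^2\bigr).
\]
Now use Lemma~\ref{lem:faces} and $X\Phi=Y\Phi=Z\Phi=0$.
\end{proof}

By a \emph{threshold form} we mean a form \eqref{eq:J} that is coercive on $E_2$ and has
\[
|b|<1,\qquad 0<d\le(1-|b|)^2,\qquad \tau=0 .
\]
Its matrix need not be positive definite. With $p,q$ as in \eqref{eq:tau}, a threshold form satisfies
\begin{gather*}
d=(p-q)^2+(1+b)^2-(pq-1-b)^2,\\
\alpha-\beta=(p-q)(1-b+pq),\qquad \alpha+\beta=(p+q)(1+b-pq).
\end{gather*}
These equations are equivalent to \eqref{eq:param}, so Lemma~\ref{lem:gs} applies. After exchanging $x$ and $y$ if necessary, assume $p\le q$. Then
\begin{equation}\label{eq:k}
k:=(1-p)(1+q)=|t|-\rho-b\le-b .
\end{equation}
This leaves three cases, and we attach a closed cone $\cC\subset H$ to each.

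\smallskip
\noindent\emph{Case 1: $b>0$, and hence $p,q>1$.} With $L=(1+\partial_x)(1+\partial_y)-b$, let
\[
\cC=\{v\in H:Lv\ge0,\ v(\cdot,0)\ge0,\ v(0,\cdot)\ge0\}.
\]
\emph{Case 2: $b\le0$ and $p,q\ge1$.} Let $\cC=\cC_{\bp}$.

\smallskip
\noindent\emph{Case 3: $p<1$, and hence $b<0$ and $0<k\le|b|$.} Let
\[
\cC=\{v\in H:Xv\ge0,\ Yv\ge0\}.
\]

\subsection{The maximum principle}

\begin{proposition}[Maximum principle at the threshold]\label{prop:mp}
For a threshold form $J^0$, the cone $\cC$ consists of nonnegative functions, and $B^0$ is $\cC$-monotone.
\end{proposition}

\begin{proof}
\emph{Case 1.} For $v\in H$ put $g_1=v(\cdot,0)$ and $g_2=v(0,\cdot)$. Let
\[
Pf(x,y)=\int_0^x\!\!\int_0^ye^{-(x-x')-(y-y')}f(x',y')\dd y'\dd x' .
\]
This operator preserves positivity and has norm at most $1$ on $L^2$. Lemma~\ref{lem:faces} with parameters $(1,1)$ gives
\begin{equation}\label{eq:goursat}
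v=g_1(x)e^{-y}+g_2(y)e^{-x}+P(Lv)+bPv .
\end{equation}
Since $0<b<1$, this equation can be solved for $v$ by a Neumann series of positive operators. Hence $v\mapsto(Lv,g_1,g_2)$ is an isomorphism from $H$ onto $L^2\times H_0^1\times H_0^1$, and $v\ge0$ for $v\in\cC$.

Put $\delta=1-b$. Expand $(Lv)^2$ and use \eqref{eq:robin} together with
\[
\int vv_{xy}=-\int v_xv_y,\quad 2\int v_xv_{xy}=-\int_0^\infty g_1'^2,\quad 2\int v_yv_{xy}=-\int_0^\infty g_2'^2,
\]
which hold on $H$. This gives
\[
J^0(v)=\int\bigl((Lv)^2-(\delta^2-d)v^2\bigr)
+\int_0^\infty\bigl(g_1'^2+g_2'^2+(\delta-\beta)g_1^2+(\delta-\alpha)g_2^2\bigr).
\]
Choose $\Lambda>\max\{0,\delta-\alpha,\delta-\beta\}$ and set
\[
J_1(v)=\int(Lv)^2+\int_0^\infty\bigl(g_1'^2+g_2'^2+\Lambda g_1^2+\Lambda g_2^2\bigr).
\]
This form is coercive on $H$. Testing with the negative parts of the three coordinates, as in Lemma~\ref{lem:product}, shows that it is $\cC$-monotone. Since $d\le\delta^2$, the form $B_1-B^0$ is nonnegative on $\cC\times\cC$, and Lemma~\ref{lem:cont} applies.

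\smallskip
\emph{Case 2.} Here $J^0=J_{\bp,M,0}$, where $M$ has diagonal entries $q^2-1$ and $p^2-1$ and off-diagonal entry $-b$. Use \eqref{eq:Zpos} and Lemma~\ref{lem:product}.

\smallskip
\emph{Case 3.} If $v\in\cC$, then $v/\Phi$ is nondecreasing in each variable and vanishes at the corner, so $v\ge0$. Put
\[
\theta=1-p,\qquad \sigma=1+q,\qquad A=\sigma X-\theta Y-Z=(1-\partial_y)X-\theta Y,
\]
so that $k=\theta\sigma$. Define
\[
J_1(v)=\int(Av)^2+2\int_0^\infty Yv(0,y)^2\dd y .
\]
Because $Z=(\partial_y+q)X=(\partial_x+p)Y$, we have
\begin{align*}
2\int Xv\,Zv&=2q\int(Xv)^2-\int_0^\infty Xv(x,0)^2\dd x,\\
2\int Yv\,Zv&=2p\int(Yv)^2-\int_0^\infty Yv(0,y)^2\dd y .
\end{align*}
Expanding $(Av)^2$ and comparing with \eqref{eq:gs}, we obtain for $v\in H$
\begin{equation}\label{eq:split}
J^0(v)=J_1(v)-\int_0^\infty Xv(x,0)^2\dd x-\int_0^\infty Yv(0,y)^2\dd y-2(|b|-k)\int Xv\,Yv .
\end{equation}
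By \eqref{eq:k}, the form $B_1-B^0$ is nonnegative on $\cC\times\cC$. By Lemma~\ref{lem:cont} it remains to show that $B_1$ is coercive and $\cC$-monotone.

\smallskip
\emph{Coercivity.} The inverse of $1-\partial_y:H^1(\Rp)\to L^2(\Rp)$ is
\[
Rh(y)=\int_y^\infty e^{y-y'}h(y')\dd y' .
\]
On $L^2(\Rp)$, both $R$ and $R^*$ preserve positivity and have norm at most $1$. Moreover,
\begin{equation}\label{eq:RR}
R+R^*=2RR^*,
\end{equation}
since both sides have kernel $e^{-|y-y'|}$. Put $T=kR-1$ and $V=\sigma R-1$. For $x\ge0$, the operator $e^{xT}=e^{-x}e^{kxR}$ preserves positivity and has norm at most $e^{-(1-k)x}$, where $k<1$.

The two expressions for $A$ give $Xv=R(Av+\theta Yv)$ and
\[
\partial_xYv=\sigma Xv-Av-Yv=T\,Yv+V\,Av .
\]
With $f=Av$ and $h=Yv(0,\cdot)$, it follows that
\begin{equation}\label{eq:state}
Yv(x,\cdot)=e^{xT}h+\int_0^xe^{(x-s)T}Vf(s,\cdot)\dd s,\qquad Xv=R(f+\theta Yv).
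\end{equation}
Conversely, take any $f\in L^2(\Rp^2)$ and $h\in L^2(\Rp)$. The formulas \eqref{eq:state} define $\tilde Y\in H^1_xL^2_y$ and $\tilde X\in L^2_xH^1_y$ with $(\partial_y+q)\tilde X=(\partial_x+p)\tilde Y=:\tilde Z$. Let $v\in H$ have face coordinates $\tilde Z$, $\tilde X(\cdot,0)$ and $h$. Uniqueness for first order linear differential equations gives $Xv=\tilde X$ and $Yv=\tilde Y$, hence $Av=f$. Thus $v\mapsto(f,h)$ is an isomorphism from $H$ onto $L^2(\Rp^2)\times L^2(\Rp)$, and $J_1(v)=\|f\|^2+2\|h\|^2$ is coercive.

\smallskip
\emph{Monotonicity.} Give $H$ the inner product $B_1$. Regard $A,X,Y$ as operators from $H$ to $L^2(\Rp^2)$, with adjoints $A^*,X^*,Y^*$. We claim that $YY^*$, $YX^*$, $XY^*$ and $XX^*$ preserve positivity.

We have $AA^*=1$. By \eqref{eq:state}, the operators $YA^*$, $AY^*$ and $YY^*$ are integral operators in the first variable, with kernels that are operators on $L^2_y$. For $x>s$ these kernels are
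\[
YA^*(x,s)=e^{(x-s)T}V,\qquad AY^*(x,s)=0,\qquad YY^*(x,s)=e^{(x-s)T}\Sigma(s),
\]
where
\begin{align*}
\Sigma(s)&=\tfrac12e^{sT}e^{sT^*}+\int_0^se^{rT}VV^*e^{rT^*}\dd r\\
&=\tfrac12+\int_0^se^{rT}\bigl(\tfrac12(T+T^*)+VV^*\bigr)e^{rT^*}\dd r .
\end{align*}
Identity \eqref{eq:RR} and the relation $\sigma+\theta-2=q-p$ give
\[
\tfrac12(T+T^*)+VV^*=\sigma(q-p)RR^*,\qquad
\bigl(V+\tfrac\theta2\bigr)R^*=\tfrac\sigma2R+\tfrac{q-p}2R^* .
\]
Both operators preserve positivity, because $q\ge p$. Hence so do $\Sigma(s)-\frac12$ and $YY^*(x,s)$. Since $X=RA+\theta RY$, we find for $x>s$
\begin{align*}
YX^*(x,s)&=e^{(x-s)T}\Bigl[\bigl(V+\tfrac\theta2\bigr)R^*+\theta\bigl(\Sigma(s)-\tfrac12\bigr)R^*\Bigr],\\
XY^*(x,s)&=\theta R\,YY^*(x,s),\\
(XX^*-RR^*)(x,s)&=\theta R\,YX^*(x,s).
\end{align*}
In the last line $RR^*$ acts on $L^2(\Rp^2)$ through the variable $y$. All these kernels preserve positivity, and the kernels for $x<s$ are obtained from them by taking adjoints. This proves the claim.

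The claim says that $X^*F,Y^*F\in\cC$ whenever $0\le F\in L^2(\Rp^2)$. If $B_1(v,\cdot)\ge0$ on $\cC$, then $\int F\,Xv=B_1(v,X^*F)\ge0$ for all such $F$. So $Xv\ge0$, and likewise $Yv\ge0$.
\end{proof}

\begin{proposition}[Positivity]\label{prop:pos}
If $Q$ is positive definite, $d\le(1-|b|)^2$ and $\tau\ge0$, then the minimizer satisfies $u\ge\Phi$.
\end{proposition}

\begin{proof}
Let $J^0$ be obtained from $J$ by replacing $(\alpha,\beta)$ with $(\alpha-\tau,\beta-\tau)$. This leaves $t,\rho,p,q$ unchanged. By \eqref{eq:robin},
\[
J^0(v)=J(v)+\tau\int_{\partial\Rp^2}v^2,
\]
so $J^0$ is coercive and is a threshold form. Proposition~\ref{prop:mp} and Lemma~\ref{lem:cont} show that $B$ is $\cC$-monotone. By \eqref{eq:EL} and Lemma~\ref{lem:gs},
\[
B(u-\Phi,\varphi)=\tau\int_{\partial\Rp^2}\Phi\varphi\ge0\qquad(\varphi\in\cC).
\]
Hence $u-\Phi\in\cC$.
\end{proof}

\section{Sign change by comparison}

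\subsection{Nonexistence of nonnegative subsolutions}

\begin{proposition}[The obstruction]\label{prop:obs}
Let $J^0$ be either a coercive form $J_{\bp,M,0}$ in dimension $n\ge2$ or a two-dimensional threshold form. Let $\mu>0$. There is no $u\in E_n$ with $u\ge0$, $u(\mathbf 0)=1$ and
\begin{equation}\label{eq:sub}
B^0(u,\varphi)+\mu\int u\varphi\le0\qquad(0\le\varphi\in H).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $u$ exists, and put $w=\Phi-u\in H$ and $U=u/\Phi\ge0$. By \eqref{eq:ground} or Lemma~\ref{lem:gs},
\begin{equation}\label{eq:w}
B^0(w,\varphi)\ge\mu\int u\varphi\qquad(0\le\varphi\in H).
\end{equation}
So $w\ne0$. By Lemma~\ref{lem:product} or Proposition~\ref{prop:mp}, $w$ belongs to the cone attached to $J^0$.

\smallskip
\emph{The forms $J_{\bp,M,0}$, which include Case 2.} Let $z_S\ge0$ be the face coordinates of $w$. Let $m$ be the sum of the measures with density $z_S/\Phi$ on $F_S$. By \eqref{eq:faces},
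\[
U(\bx)=1-m([\mathbf 0,\bx]),
\]
so $m$ has total mass at most $1$. By \eqref{eq:Zpos} and \eqref{eq:w}, we have $B_{\bp}(w,\varphi)\ge\mu\int u\varphi$ for $\varphi\in\cC_{\bp}$. Apply this to those $\varphi$ whose only nonzero face coordinate is the one with $S=[n]$. Formula \eqref{eq:faces} and Fubini's theorem give
\begin{equation}\label{eq:density}
\frac{z_{[n]}(\bx)}{\Phi(\bx)}\ge\mu\int U(\bx+\mathbf s)\,\Phi(\mathbf s)^2\dd\mathbf s\qquad\text{for a.e. }\bx .
\end{equation}
The right side is positive near the origin. Hence $\kappa=m(\{x_1>\eps\})>0$ for some $\eps>0$, and therefore $U\ge\kappa$ on $\{x_1\le\eps\}$. Now \eqref{eq:density} bounds the density of $m$ from below by a positive constant on $\{0<x_1<\eps/2\}$. This slab has infinite volume because $n\ge2$, a contradiction.

\smallskip
\emph{Case 1.} All terms on the right of \eqref{eq:goursat}, written for $w$, are nonnegative. At least one of the first three is nonzero. If the first or the third is nonzero, then $w(x_0,y)\ge\kappa e^{-y}$ for some $x_0$, some $\kappa>0$ and all large $y$. This contradicts $w\le\Phi$, since $q>1$. The second term is excluded in the same way by $p>1$.

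\smallskip
\emph{Case 3.} Here $Xw=-\Phi U_x$ and $Yw=-\Phi U_y$ are nonnegative. So $U$ is nonincreasing in each variable and takes values in $[0,1]$. We write $U(\infty,y)$ and $U(x,\infty)$ for its limits, and we use two families of test functions.

First let $h_N(y)=e^{qy}\mathbf 1_{\{y<N\}}$, and let $\varphi_N\in H$ have coordinates $(f,h)=(0,h_N)$ in \eqref{eq:state}. Then $A\varphi_N=0$, $Y\varphi_N=e^{xT}h_N$ and $X\varphi_N=\theta R\,Y\varphi_N$, so $\varphi_N\in\cC$. From \eqref{eq:split} and \eqref{eq:w} we get
\begin{equation}\label{eq:test}
\mu\int u\varphi_N+\int_0^\infty Xw(x,0)\,X\varphi_N(x,0)\dd x
\le\int_0^\infty Yw(0,y)h_N(y)\dd y\le1 .
\end{equation}
The last step uses $\int_0^\infty e^{qy}Yw(0,y)\dd y=1-U(0,\infty)$.

Since $q\ge p$, we have $R(e^{qy})\ge e^{qy}/\theta$, where the left side may be $+\infty$. The functions $Y\varphi_N$ and $X\varphi_N$ increase with $N$, and the exponential series gives
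\[
\lim_NY\varphi_N(x,y)\ge e^{-x+kx/\theta+qy}=e^{qx+qy}\ge e^{px+qy},
\qquad \lim_NX\varphi_N(x,0)\ge e^{px}.
\]
Moreover $\varphi_N(x,y)\ge\int_0^ye^{-q(y-y')}Y\varphi_N(x,y')\dd y'$, so
\[
\liminf_N\varphi_N\ge\frac{1-e^{-2qy}}{2q\,\Phi}.
\]
Apply Fatou's lemma to \eqref{eq:test}, and use $\int_0^\infty e^{px}Xw(x,0)\dd x=1-U(\infty,0)$. We obtain
\[
\frac\mu{2q}\int(1-e^{-2qy})\,U\le U(\infty,0).
\]
The integral is thus finite, and it is positive because $U(0,0)=1$. Since $U$ is monotone, we conclude that
\begin{equation}\label{eq:jump}
U(\infty,0)>0,\qquad U(\infty,y)=0\quad(y>0).
\end{equation}

Next take $\varphi(x,y)=e^{-qy}\int_0^xe^{-p(x-s)}\chi(s)\dd s$ with $0\le\chi\in L^2(\Rp)$. Then $Y\varphi=Z\varphi=0$ and $X\varphi=\chi(x)e^{-qy}$. Since $B^0(w,\varphi)\ge0$ and $1-q^2\le1$, identity \eqref{eq:gs} gives, for almost every $x$,
\[
|b|\,e^{px}\int_0^\infty e^{-qy}\,Yw\dd y\le q\,e^{px}Xw(x,0)+\int_0^\infty e^{px-qy}\,Xw\dd y .
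\]
The right side is integrable in $x$, because $\int_0^\infty e^{px}Xw\dd x\le e^{-qy}$. The left side equals
\[
|b|\Bigl(U(x,0)-2q\int_0^\infty e^{-2qy}U(x,y)\dd y\Bigr).
\]
By \eqref{eq:jump} this tends to $|b|\,U(\infty,0)>0$ as $x\to\infty$, which contradicts integrability.
\end{proof}

\subsection{Proof of the threshold for a full matrix}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Proposition~\ref{prop:pos} is the positivity assertion. To prove sign change, it suffices to find a threshold form $J^0$ with the same $b$ and with coefficients
\[
d_0<d,\qquad \alpha_0\ge\alpha,\qquad \beta_0\ge\beta .
\]
Indeed, by \eqref{eq:EL} and \eqref{eq:robin}, a nonnegative minimizer of $J$ would then satisfy \eqref{eq:sub} with $\mu=d-d_0$. Proposition~\ref{prop:obs} excludes this.

In part (b) take $d_0=(1+b)^2=(1-|b|)^2$ and $\alpha_0=\beta_0=0$. For these coefficients $t=\rho=\tau=0$.

In part (a) assume $\tau<0$. By continuity there is $d_0<d$ for which the matrix is still positive definite and $\tau$ is still negative. Fix this $d_0$. Since $2\tau\ge\alpha+\beta$, we have $\alpha+\beta<0$. By symmetry assume $\alpha\le\beta$, and put
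\[
(\alpha_1,\beta_1)=\begin{cases}(0,0),&\beta\le0,\\ (b\beta,\beta),&\beta>0.\end{cases}
\]
Then $\alpha_1\ge\alpha$, $\beta_1\ge\beta$ and $\alpha_1+\beta_1\ge0$. In particular $\tau\ge0$ at $(\alpha_1,\beta_1)$. The matrix at this point has determinant $(1-b^2)(d_0-\beta_1^2)$. This is positive, because $d_0-\beta^2$ is a principal minor of the matrix at $(\alpha,\beta)$. So the matrix is positive definite at both ends of the segment from $(\alpha,\beta)$ to $(\alpha_1,\beta_1)$, and hence along all of it. At some point $(\alpha_0,\beta_0)$ of the segment $\tau$ vanishes, and this point gives $J^0$.
\end{proof}

\section{The whole-plane kernel and the classification}

In this section $\alpha=\beta=0$. Define
\[
W(\xi,\eta)=\xi^2\eta^2+\xi^2+2b\xi\eta+\eta^2+d,\qquad
K(x,y)=\frac1{4\pi^2}\int_{\R^2}\frac{e^{i(x\xi+y\eta)}}{W(\xi,\eta)}\dd\xi\dd\eta .
\]
We have $W\ge\min\{1-|b|,d\}(1+\xi^2)(1+\eta^2)$. Hence $K$ is continuous, $K(0,0)>0$, and $K,K_x,K_y,K_{xy}\in L^2(\R^2)$. The function $K$ is real and satisfies $K(x,y)=K(-x,-y)=K(y,x)$. Adding imaginary parts of size at most $\eps$ to $\xi$ and $\eta$ changes $W$ by $O(\eps)(1+\xi^2)(1+\eta^2)$. A small shift of the contours therefore shows that $K$ decays exponentially.

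For $y\ge0$, the residue theorem gives the Fourier transform of $K$ in $x$:
\begin{equation}\label{eq:partial}
\widehat K(\xi,y)=\frac{e^{-\lambda y}}{2\sqrt\Delta},\qquad
\Delta=\xi^4+(1+d-b^2)\xi^2+d,\qquad
\lambda=\frac{\sqrt\Delta+ib\xi}{1+\xi^2}.
\end{equation}
For $b\ne0$ the kernel is not even in each variable separately. It nevertheless satisfies the natural boundary conditions on both axes.

\begin{proposition}[Kernel formula]\label{prop:kernel}
The minimizer is the restriction of $K/K(0,0)$ to $\Rp^2$.
\end{proposition}

\begin{proof}
Let $B^+$ be the bilinear form with the same integrand as $B$, taken over $\R\times\Rp$. Let $v$ be real with $v,v_x,v_y,v_{xy}\in L^2(\R\times\Rp)$. By Plancherel's theorem, $2\pi B^+(K,v)$ is the integral over $\xi\in\R$ and $y>0$ of
\[
\bigl((1+\xi^2)\widehat K_y+ib\xi\widehat K\bigr)\overline{\widehat v_y}
+\bigl((\xi^2+d)\widehat K-ib\xi\widehat K_y\bigr)\overline{\widehat v}.
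\]
We have $(1+\xi^2)\lambda-ib\xi=\sqrt\Delta$ and $\xi^2+d+ib\xi\lambda=\lambda\sqrt\Delta$. So the integrand equals $-\frac12\partial_y(e^{-\lambda y}\,\overline{\widehat v})$, and
\[
B^+(K,v)=\tfrac12v(0,0).
\]
Given $\varphi\in H$, write $\varphi=\varphi_1+\varphi_2$ with $\varphi_2=e^{-x}\varphi(0,y)$. The function $\varphi_1$ vanishes on the $y$-axis, so its extension by zero is an admissible $v$. Hence $B(K,\varphi_1)=0$. The function $\varphi_2$ vanishes on the $x$-axis, and the symmetry in $x$ and $y$ gives $B(K,\varphi_2)=0$. Thus \eqref{eq:EL} holds.
\end{proof}

\begin{proposition}[Oscillation on the axes]\label{prop:axis}
If $|1-\sqrt d|<|b|$, then $K(r,0)=K(0,r)$ takes both signs for arbitrarily large $r$.
\end{proposition}

\begin{proof}
The function $g(r)=K(r,0)$ is even. By \eqref{eq:partial}, for small $s$,
\[
\cL g(s)=\frac1{2\sqrt{\Pi(s)}},\qquad
\Pi(s)=(s^2-\sqrt d)^2+\bigl(b^2-(1-\sqrt d)^2\bigr)s^2 .
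\]
The polynomial $\Pi$ is positive on $\R$, so $\cL g$ extends analytically along $\R$. An entire extension $\Psi$ would satisfy $4\Pi\Psi^2=1$, which fails at a complex zero of $\Pi$. Apply Lemma~\ref{lem:landau}.
\end{proof}

\begin{proposition}[Oscillation on the diagonal]\label{prop:diag}
If $\sqrt d>1+b$, then $K(r,r)$ takes both signs for arbitrarily large $r$.
\end{proposition}

\begin{proof}
The function $g(r)=K(r,r)$ is even. The substitution $(\xi,\eta)=(z+\zeta,z-\zeta)$ and Fourier inversion give
\[
\int_\R e^{-2izr}g(r)\dd r
=\frac1{2\pi}\int_\R\frac{d\zeta}{\zeta^4+2(1-b-z^2)\zeta^2+z^4+2(1+b)z^2+d}.
\]
We use the elementary integral
\[
\int_\R\frac{d\zeta}{\zeta^4+2\omega\zeta^2+\gamma^2}=\frac\pi{\gamma\sqrt{2(\omega+\gamma)}}
\qquad(\gamma>0,\ \omega+\gamma>0).
\]
Continuing analytically to $z=is$ with $s$ small, we obtain
\[
\cL g(2s)=\frac1{\sqrt{8\,\Gamma\,(\omega+\sqrt\Gamma)}},\qquad
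\Gamma=s^4-2(1+b)s^2+d,\qquad \omega=1-b+s^2 .
\]
Since $d>(1+b)^2$, both $\Gamma$ and $\omega$ are positive for all real $s$. So this function extends analytically along $\R$. An entire extension $\Psi$ would satisfy
\[
(1-8\omega\Gamma\Psi^2)^2=64\,\Gamma^3\Psi^4 ,
\]
which fails at a complex zero of $\Gamma$. Apply Lemma~\ref{lem:landau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling, assume $a=c=1$. The ray in the statement becomes the diagonal. If $\sqrt d\le1-|b|$, then $2\tau=\rho(p+q)\ge0$, and Proposition~\ref{prop:pos} gives $u>0$. If $\sqrt d=1+b$, then \eqref{eq:param} holds with $p=q=\sqrt{1+b}$. Lemma~\ref{lem:gs} gives $u=\Phi$, which is the exponential of \cite[Proposition 5.3]{GHH}. So (iii) implies (i), and (i) implies (ii).

The two oscillation statements follow from Propositions~\ref{prop:kernel}, \ref{prop:axis} and \ref{prop:diag}. If (iii) fails, then either $\sqrt d>1+b$, or $b>0$ and $1-b<\sqrt d<1+b$. One of the oscillation statements applies in each case, so (ii) fails.
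\end{proof}

\section{The $n$-dimensional family}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Let $B$ and $B^0$ be the bilinear forms of $J_{\bp,M,\mu}$ and $J_{\bp,M,0}$, and let $u$ be the minimizer. If $\mu\le0$, then $B$ is $\cC_{\bp}$-monotone by Lemmas~\ref{lem:product} and \ref{lem:cont}. By \eqref{eq:EL} and \eqref{eq:ground},
\[
B(u-\Phi,\varphi)=-\mu\int\Phi\varphi\ge0\qquad(\varphi\in\cC_{\bp}).
\]
Hence $u\ge\Phi>0$. If $\mu>0$, then \eqref{eq:EL} is \eqref{eq:sub} with equality, and Proposition~\ref{prop:obs} shows that $u$ takes a negative value.
\end{proof}

\section{Further questions}\label{sec:open}

In dimension two, the matrices not covered by Theorems~\ref{thm:main} and \ref{thm:full} are those with
\begin{equation}\label{eq:open}
d>(1-|b|)^2,\qquad(\alpha,\beta)\ne(0,0),\qquad\max\{b,\alpha,\beta\}>0 .
\end{equation}
We have not classified this range. Both behaviors occur in it. Taking $b=0$, $p=0.9$ and $q=1.1$ in Lemma~\ref{lem:gs} gives a positive definite matrix with $(d,\alpha,\beta)=(1.0399,-0.189,0.209)$ and a positive exponential minimizer. For the same $b$ and $d$ and all sufficiently small $\alpha,\beta$, the minimizer changes sign by \cite[Corollary 1.3]{GHH}.

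\begin{question}
Is positivity in the range \eqref{eq:open} also described by finitely many algebraic conditions on $Q$?
\end{question}

For $n\ge3$, Theorem~\ref{thm:nd} treats one family, and the general problem remains open.

\begin{question}
Which diagonal matrices $Q$ give a positive minimizer in dimension three?
\end{question}

\end{document}
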